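# Inverse spectral theory for Gaussian random potentials

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove a Borg–Marchenko theorem for random Schrödinger operators in every dimension: the integrated density of states determines the law of an isotropic Gaussian potential with continuous covariance, at any strength of disorder. On the line isotropy is automatic, and in the ergodic case the Lyapunov exponent also determines the law. The theorem is local. Two such potentials have the same law on balls of diameter $a$ if and only if the Laplace transforms of their densities of states agree to order $e^{-a^2/t}$. The proof rests on an analog of Simon's $A$-function, which also gives Hölder stability from a finite range of energies. By comparing high and low energies we show further that isotropy can be read from the data: an isotropic Gaussian potential with analytic covariance is determined among all stationary Gaussian potentials with continuous covariance.

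## 1. Introduction

The Borg–Marchenko theorem recovers a half-line potential from its spectral measure. Simon [15] made it local by introducing a function $A$, read from the spectral data, whose restriction to $[0,a]$ carries the same information as the potential on $[0,a]$. His theory was developed further in [7], [14].

For a random operator the natural unknown is the law of the potential, and the natural datum is the density of states. In general the second does not determine the first. For example, all points of an isospectral torus of periodic potentials [11], translated at random, give the same density of states. We will show that the answer changes for Gaussian potentials.

By a *Gaussian potential* we mean a jointly measurable, real, stationary Gaussian field $V$ on $\mathbb R^d$, $d\ge1$, with mean $\mu$ and continuous covariance
$$C(x)=\int e^{i\xi\cdot x}\,dS(\xi).\tag{1.1}$$
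Here $S$ is a finite, even, positive measure. The pair $(\mu,C)$ determines the law of $V$. We call $V$ *isotropic* if $C$ is radial, which is always so when $d=1$.

The operator $H=-\Delta+V$ is almost surely essentially self-adjoint on $C_0^\infty$. Its integrated density of states $N(\lambda)$ is the expectation of $\operatorname{Tr}(\chi\,1_{(-\infty,\lambda]}(H)\,\chi)$, where $\chi$ is the indicator of a unit cube. Put
$$\Theta(t)=\int e^{-t\lambda}\,dN(\lambda),\qquad Z(t)=(4\pi t)^{d/2}e^{\mu t}\,\Theta(t).\tag{1.2}$$

**THEOREM 1.1.** *Two isotropic Gaussian potentials on $\mathbb R^d$ with the same integrated density of states have the same law. The same conclusion holds for two ergodic Gaussian potentials on $\mathbb R$ whose Lyapunov exponents agree at almost every real energy.*

This follows from a local statement. As in [15], $f=\tilde O(g)$ means that $f=O(g^{1-\varepsilon})$ for every $\varepsilon>0$.

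**THEOREM 1.2.** *Let $V_1,V_2$ be Gaussian potentials such that $C_1-C_2$ is radial, and let $a>0$. Then*
$$\Theta_1(t)-\Theta_2(t)=\tilde O(e^{-a^2/t})\qquad(t\downarrow0)\tag{1.3}$$
*if and only if $\mu_1=\mu_2$ and $C_1(x)=C_2(x)$ for $|x|\le a$.*

Without the radial hypothesis Theorem 1.2 is false, even up to a rotation (Section 8). The full density of states contains more information, and it allows us to assume isotropy of only one of the two potentials.

**THEOREM 1.3.** *Let $V_2$ be an isotropic Gaussian potential with $C_2\in C^\infty$. Let $V_1$ be any Gaussian potential on the same space with $N_1=N_2$. Then $\mu_1=\mu_2$, the function $C_1$ is smooth, and $C_1-C_2$ vanishes to infinite order at $0$. If $C_2$ is real analytic at $0$, then $V_1$ and $V_2$ have the same law.*

The last assertion covers the covariance $e^{-|x|^2}$, random plane waves, and all isotropic band-limited fields.

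To define the $A$-function, let $b$ be the Brownian bridge in $\mathbb R^d$ on $[0,1]$ whose coordinates have variance $2s(1-s)$ at time $s$. Write $\mathbb P$ and $\mathbb E$ for its law and expectation. For $t>0$ set
$$\langle f\rangle=\frac{t^2}2\int_0^1\!\!\int_0^1 f\big(\sqrt t\,(b_u-b_v)\big)\,du\,dv .$$
We use the density of states only through Pastur's formula
$$Z(t)=\mathbb E\,e^{\langle C\rangle},\qquad t>0.\tag{1.4}$$
See [13], [2] for this formula and for self-adjointness. (If $V$ is not ergodic, average over its ergodic components.)

To first order in the covariance, $Z=1+\mathbb E\langle C\rangle$. The $A$-function is the radial function that makes this first-order formula exact. We write $\bar f(r)$ for the mean of $f$ over the sphere $|x|=r$, and we identify radial functions with functions of $r$.

**THEOREM 1.4.** *For every Gaussian potential there is a unique continuous function $A$ on $[0,\infty)$, bounded by $Ke^{K\alpha^{4/3}}$ for some $K$, such that*
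$$Z(t)=1+\mathbb E\langle A\rangle\qquad\text{for all }t>0.\tag{1.5}$$
*If $C_1(0),C_2(0)\le\sigma^2$ and $D=C_1-C_2$, then*
$$\big|A_1(\alpha)-A_2(\alpha)-\bar D(\alpha)\big|\le\kappa(\alpha)\int_0^\alpha\overline{|D|}(r)\,dr,\tag{1.6}$$
*where $\kappa(\alpha)=2(d+1)\sigma^2\alpha^3\exp(2\sigma^{2/3}\alpha^{4/3})$.*

In particular $A(\alpha)=\bar C(\alpha)+O(\alpha^4)$, and $A$ on $[0,a]$ depends only on $C$ in the ball of radius $a$. Although (1.3) concerns a Laplace transform, the inverse problem is Hölder stable.

**THEOREM 1.5.** *There is $\theta>0$, depending only on $d$, with the following property. Let $V_1,V_2$ be isotropic Gaussian potentials of mean zero whose covariances are bounded by $M$ and have Lipschitz constant at most $M$. If $0<\varepsilon\le1$ and $|N_1-N_2|\le\varepsilon$ on $(-\infty,1/\varepsilon]$, then for every $a>0$*
$$\sup_{|x|\le a}|C_1(x)-C_2(x)|\le K(a,M,d)\,\varepsilon^\theta .$$

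The inverse problem for the density of states was studied by Kotani [10] and by Carmona and Kotani [3], who asked which functions arise from some stationary potential. For Gaussian potentials, the variance can be read from the tail of $N$ at $-\infty$ [13]. The next term of the corresponding large-time asymptotics involves the Hessian of $C$ at $0$; see Gärtner and König [6]. In the physics literature the weak-disorder formula for the Lyapunov exponent is inverted to design correlated potentials, following Izrailev and Krokhin [9]. We know of no earlier exact recovery of the covariance. Theorem 1.3 has a deterministic relative in the spectral uniqueness of radial semiclassical wells [4].

Several ideas in the proofs are borrowed. The form of Theorems 1.2 and 1.4 is modeled on [15]. The view of an $A$-function as an exact Born approximation appears in [5]. Expanding a path integral in plane waves, when the potential is the Fourier transform of a measure, goes back to Itô [8] and to Albeverio and Høegh-Krohn [1]. Here we apply that expansion to a loop with one chord held fixed, which produces a Volterra equation in the length of the chord.

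These results fall short of a complete inverse theory for random operators. They do not cover white noise, and they do not describe which functions $N$ occur. We also do not know whether the last assertion of Theorem 1.3 holds without analyticity.

Section 2 contains the computation with a fixed chord, and Section 3 derives Theorem 1.4 from it. Theorems 1.1 and 1.2 are proved in Section 4, and Theorem 1.5 in Section 5. Sections 6 and 7 prove Theorem 1.3. Section 8 gives a counterexample and some questions, and an appendix collects facts about two integral transforms. The letters $K$ and $c$ denote large and small positive constants, which may change from line to line.

## 2. A loop with a marked chord

Fix two covariances with $C_j(0)\le\sigma^2$, and put $D=C_1-C_2$. Let $g_\tau(x)=(4\pi\tau)^{-d/2}e^{-|x|^2/4\tau}$ and
$$\Omega(y)=\tfrac12\sigma^2\exp\big(2(\sigma y)^{2/3}\big).$$

**LEMMA 2.1.** *There is a measurable function $w(y;s,x)$, of class $C^1$ in $y\ge0$, with*
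$$w(0;s,x)=0,\qquad|\partial_yw(y;s,x)|\le\Omega(y),\tag{2.1}$$
*such that for all $t>0$*
$$Z_1(t)-Z_2(t)=\frac{t^2}2\int_0^1\!\!\int_{\mathbb R^d}D(x)\,g_{ts(1-s)}(x)\Big[1+\int_0^\infty e^{-y/t}w(y;s,x)\,dy\Big]dx\,ds.\tag{2.2}$$

*Proof.* For $0\le\theta\le1$ let $C^\theta=\theta C_1+(1-\theta)C_2$. Its spectral measure $S^\theta$ has mass at most $\sigma^2$. By (1.4),
$$Z_1-Z_2=\int_0^1\mathbb E\big[\langle D\rangle e^{\langle C^\theta\rangle}\big]\,d\theta .$$
Extend $b$ periodically. For each $v$, the process $u\mapsto b_{u+v}-b_v$ is again a bridge, and it gives the same value of $\langle C^\theta\rangle$. Inside the expectation we may therefore replace $\langle D\rangle$ by $\frac{t^2}2\int_0^1D(\sqrt t\,b_s)\,ds$. The density of $\sqrt t\,b_s$ is $g_{ts(1-s)}$. So (2.2) holds with the square bracket replaced by
$$W(t;s,x)=\int_0^1\mathbb E\big[e^{\langle C^\theta\rangle}\,\big|\,\sqrt t\,b_s=x\big]\,d\theta .$$

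Write $b_u=h(u)b_s+\beta_u$, where $h(u)=\min\big(u/s,(1-u)/(1-s)\big)$. Then $\beta$ is a centered Gaussian process independent of $b_s$. By (1.1),
$$\mathbb E\big[\langle C^\theta\rangle^n\,\big|\,\sqrt t\,b_s=x\big]
=2^{-n}\int t^{2n}e^{-tQ}\,e^{i\sum_j(h(u_j)-h(v_j))\,\xi_j\cdot x}\prod_{j=1}^n dS^\theta(\xi_j)\,du_j\,dv_j,\tag{2.3}$$
where $Q\ge0$ is half the variance of $\sum_j\xi_j\cdot(\beta_{u_j}-\beta_{v_j})$. Neither $Q$ nor the oscillating factor depends on $t$.

Put
$$j_m(y)=\sum_{l\ge0}\frac{(-Q)^l\,y^{l+m}}{l!\,(l+m)!},\qquad\text{so that}\qquad t^{m+1}e^{-tQ}=\int_0^\infty e^{-y/t}j_m(y)\,dy .$$
Here $j_0(y)=J_0(2\sqrt{Qy})$ is bounded by $1$, and $j_m(y)=\int_0^yj_{m-1}$. Hence $|j_m(y)|\le y^m/m!$, uniformly in $Q\ge0$.

Insert this into (2.3) with $m=2n-1$, divide by $n!$, sum over $n\ge1$, and integrate in $\theta$. We obtain $W=1+\int e^{-y/t}w\,dy$ with $w(0)=0$ and
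$$|\partial_yw|\le\sum_{n\ge1}\frac{(\sigma^2/2)^n\,y^{2n-2}}{n!\,(2n-2)!}\le\frac{\sigma^2}2\sum_{l\ge0}\frac{(4\sigma^2y^2)^l}{(3l)!}\le\Omega(y).$$
We used $(3l)!\le8^l\,l!\,(2l)!$. The same bounds justify the interchanges of sums and integrals. □

The computation (2.3) can also be made without conditioning. By analytic continuation it gives
$$|Z_j(t)-1|\le e^{\sigma^2|t|^2/2}-1,\qquad\operatorname{Re}t>0.\tag{2.4}$$

## 3. Existence of $A$

Let $\nu=(d-3)/2\ge-1$, and let $\mathcal I$ be the Abel transform
$$\mathcal If(y)=\int_0^{\sqrt y}\frac{f(r)\,r\,dr}{\sqrt{y-r^2}} .$$
For $r=|x|$ we replace the variable $s$ by $v=r^2/(4s(1-s))$. Each $v>r^2$ comes from two values of $s$. Given $f(s,x)$, let $f^*(v,x)$ be its mean over those two values. On either branch,
$$|ds|=\frac{r^2\,dv}{4v^{3/2}\sqrt{v-r^2}},\qquad g_{ts(1-s)}(x)=\Big(\frac v{\pi tr^2}\Big)^{d/2}e^{-v/t}.$$
Therefore
$$\frac{t^2}2\int_0^1\!\!\int f\,g_{ts(1-s)}\,dx\,ds=\frac{t^{2-d/2}}{2\Gamma(d/2)}\int_0^\infty e^{-v/t}v^\nu\int_0^{\sqrt v}\overline{f^*(v,\cdot)}(r)\,\frac{r\,dr}{\sqrt{v-r^2}}\,dv.\tag{3.1}$$
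When $f$ does not depend on $s$, this says
$$\mathbb E\langle f\rangle=\frac{t^{2-d/2}}{2\Gamma(d/2)}\int_0^\infty e^{-y/t}\,y^\nu\,\mathcal I\bar f(y)\,dy.\tag{3.2}$$

*Proof of Theorem 1.4.* Uniqueness follows from (3.2), because the Laplace and Abel transforms are injective.

Apply (3.1) to (2.2) and combine the two exponentials. The result is
$$Z_1(t)-Z_2(t)=\frac{t^{2-d/2}}{2\Gamma(d/2)}\int_0^\infty e^{-y/t}\,y^\nu G(y)\,dy,\tag{3.3}$$
where
$$G(y)=\mathcal I\bar D(y)+\int_0^{\sqrt y}\overline{R(y,\cdot)D}\,(r)\,dr\tag{3.4}$$
and
$$R(y,x)=\int_{r^2}^y\Big(\frac vy\Big)^{\nu}w^*(y-v;v,x)\,\frac{r\,dv}{\sqrt{v-r^2}} .$$

Clearly $R(r^2,x)=0$. Since $w$ vanishes at $0$, differentiating in $y$ produces no boundary term. For $v\le y$ we have $(v/y)^\nu\le y/v$ and $|w^*(y-v;v,x)|\le y\Omega(y)$. Hence
$$|\partial_yR(y,x)|\le(1+|\nu|)\,y\,\Omega(y)\int_{r^2}^\infty\frac{r\,dv}{v\sqrt{v-r^2}}\le\pi(d+1)\,y\,\Omega(y).\tag{3.5}$$

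Define $\mathcal K(\alpha,x)=0$ for $\alpha\le r$, and
$$\mathcal K(\alpha,x)=\frac2\pi\int_{r^2}^{\alpha^2}\frac{\partial_yR(y,x)}{\sqrt{\alpha^2-y}}\,dy\qquad\text{for }\alpha>r.$$
By (A.1), the Abel transform of $\mathcal K(\cdot,x)$ is $R(\cdot,x)$, extended by zero to $y<r^2$. By (3.5),
$$|\mathcal K(\alpha,x)|\le4(d+1)\alpha^3\Omega(\alpha^2)=\kappa(\alpha).$$
Thus $G=\mathcal IF$, where
$$F(\alpha)=\bar D(\alpha)+\int_0^\alpha\overline{\mathcal K(\alpha,\cdot)D}\,(r)\,dr.\tag{3.6}$$
The function $F$ is continuous by dominated convergence, and it has the required growth. By (3.2) and (3.3), $Z_1-Z_2=\mathbb E\langle F\rangle$.

Taking $C_2=0$ proves that $A$ exists. For a general pair, uniqueness gives $F=A_1-A_2$, and (3.6) implies (1.6). □

## 4. The uniqueness theorems

Suppose that $D$ is radial. By (1.6), the function $u(\alpha)=\int_0^\alpha|D(r)|\,dr$ obeys $u'\le|A_1-A_2|+\kappa(a)u$ on $[0,a]$. Gronwall's inequality gives
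$$\int_0^a|D(r)|\,dr\le e^{a\kappa(a)}\int_0^a|A_1-A_2|\,d\alpha.\tag{4.1}$$

*Proof of Theorem 1.2.* By (2.4), $(4\pi t)^{d/2}\Theta_j(t)=1-\mu_jt+O(t^2)$. So (1.3) forces $\mu_1=\mu_2$, and we may assume this equality in both directions.

In (3.3), the integral over $y>a^2$ is $O(e^{-a^2/t})$. By Lemma A.1, condition (1.3) is therefore equivalent to $G=0$ on $[0,a^2]$. Since $G=\mathcal I(A_1-A_2)$, this is equivalent to $A_1=A_2$ on $[0,a]$. By (1.6) and (4.1), that holds if and only if $D=0$ on $[0,a]$. □

*Proof of Theorem 1.1.* The first assertion follows from Theorem 1.2, applied for every $a$.

For the second we use the following form of the Thouless formula [10], [13]. For an ergodic potential on $\mathbb R$ with finite second moment and Lyapunov exponent $L$, there is an analytic function $f$ on the upper half-plane with $\operatorname{Re}f\le0\le\operatorname{Im}f$ and
$$f(\lambda+i0)=-L(\lambda)+i\pi N(\lambda)\quad\text{for a.e. }\lambda .$$
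An analytic function on the disk with values in a quadrant belongs to $H^1$. After a conformal map, $f_1-f_2$ is thus an $H^1$ function with purely imaginary boundary values, so it is constant. Since $N_j(-\infty)=0$, we get $N_1=N_2$. □

## 5. Stability

*Proof of Theorem 1.5.* In this proof $K$ depends on $a,M,d$. We call a quantity *small* if it is at most $K\varepsilon^\theta$ for some $\theta=\theta(d)>0$.

Let $t=1/p$ with $\operatorname{Re}p=1$, and put $s=\operatorname{Re}t=|p|^{-2}\le1$. Then
$$|Z_1(t)-Z_2(t)|\le K\int e^{-s\lambda}|N_1(\lambda)-N_2(\lambda)|\,d\lambda .$$
By (1.4), $N_j(\lambda)\le K\tau^{-d/2}e^{\tau\lambda}$ for $0<\tau\le4$. We split the integral into three parts.

- For $\lambda<0$, the choice $\tau=4$ gives $|N_1-N_2|\le K\varepsilon^{1/2}e^{2\lambda}$.
- The interval $[0,1/\varepsilon]$ contributes at most $\varepsilon/s$.
- For $\lambda>1/\varepsilon$, the choice $\tau=s/2$ gives a contribution of at most $K\varepsilon s^{-d/2-2}$.

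Together with (2.4), this yields
$$|Z_1(1/p)-Z_2(1/p)|\le K\min\big(\varepsilon^{1/2}|p|^{d+4},\,|p|^{-2}\big)\le K\varepsilon^{1/(8d+48)}|p|^{-7/4}.\tag{5.1}$$

Let $G_1(y)=\int_0^yv^\nu G(v)\,dv$. By (3.3), its Laplace transform is $2\Gamma(d/2)\,p^{1-d/2}(Z_1-Z_2)(1/p)$. By (5.1) the inversion integral along $\operatorname{Re}p=1$ converges absolutely, and $\eta_1=\sup_{[0,a^2+1]}|G_1|$ is small.

Next we pass from $G_1$ to $G$. We have $\mathcal I\bar D(y)=\sqrt y\int_0^{\pi/2}\bar D(\sqrt y\sin\varphi)\sin\varphi\,d\varphi$. So (3.4), (3.5) and the Lipschitz hypothesis give
$$|G(y)|\le K\sqrt y,\qquad|G'(y)|\le K/\sqrt y\qquad\text{on }(0,a^2+1].\tag{5.2}$$
Let $0<h,l\le1$. For $h\le y\le a^2$, comparison of $y^\nu G(y)$ with its mean over $[y,y+l]$ gives
$$|G(y)|\le Kh^{-d}\big(\eta_1/l+h^{-3/2}l\big).$$
For $y\le h$ we have $|G(y)|\le K\sqrt h$. Choosing first $l$ and then $h$ as suitable powers of $\varepsilon$, we find that $\eta=\sup_{[0,a^2]}|G|$ is small.

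Finally, $F=A_1-A_2$ is given in terms of $G$ by (A.1). If $\eta=0$, then $F=0$ on $[0,a]$. Otherwise, for $2\eta\le\alpha^2\le a^2$, split the integral in (A.1) at $\alpha^2-\eta$. Integrate by parts in the first piece and use (5.2) in the second. This gives $|F(\alpha)|\le K\sqrt\eta/\alpha$. Since also $|F|\le K$, the integral $\int_0^a|F|$ is small. By (4.1) so is $\int_0^a|D|$. As $D$ is Lipschitz, $\sup_{[0,a]}|D|$ is small too. □

## 6. Reading isotropy: Small times

We begin the proof of Theorem 1.3. By Theorem 1.1 we may assume $d\ge2$. As in Section 4 the means agree, so we take them to be zero, and $Z_1=Z_2$.

Since $Z_j=1+\frac12C_j(0)t^2+o(t^2)$, the variances agree. Call their common value $\sigma^2$. If $C_2$ is constant, then $C_1\le C_2$, and (1.4) forces $C_1=C_2$. From now on we assume that $C_2$ is not constant.

**LEMMA 6.1.** *All moments of $S_1$ are finite.*

*Proof.* Suppose that $j\ge1$ and that the moment of order $2j-2$ is finite. Write
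$$\cos y=\sum_{l<j}\frac{(-y^2)^l}{(2l)!}+(-1)^j\psi(y).$$
Then $0\le\psi(y)\le K\min(y^{2j-2},y^{2j})$, and $\psi(y)\sim y^{2j}/(2j)!$ at $0$. Accordingly $C_1=T+(-1)^j\Psi$, where $T$ is an even polynomial and $\Psi(x)=\int\psi(\xi\cdot x)\,dS_1(\xi)$.

We have $0\le\langle\Psi\rangle\le Kt^{j+1}\|b\|_\infty^{2j-2}$. By dominated convergence, $\mathbb E\langle\Psi\rangle=o(t^{j+1})$ as $t\downarrow0$. For each $n\ge2$,
$$\mathbb E\langle C_1\rangle^n=\mathbb E\langle T\rangle^n+O(t^{j+3}),$$
and $\mathbb E\langle T\rangle^n$ is a polynomial in $t$. Since $|\langle C_1\rangle|\le\sigma^2t^2/2$, expanding (1.4) gives
$$Z_1(t)=\text{polynomial}+(-1)^j\,\mathbb E\langle\Psi\rangle+O(t^{j+3}).$$
All moments of $S_2$ are finite, so in the same way $Z_2$ is a polynomial plus $O(t^{j+2})$.

Hence $\mathbb E\langle\Psi\rangle$ is a polynomial plus $O(t^{j+2})$. Being $o(t^{j+1})$, it is $O(t^{j+2})$. Divide by $t^{j+2}$ and apply Fatou's lemma to get $\int|\xi|^{2j}dS_1<\infty$. □

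Thus $D=C_1-C_2$ is smooth and even, and all its derivatives are bounded. *Suppose, for a contradiction, that its Taylor series at $0$ is not zero.* Let $P$ be the lowest nonzero homogeneous term, and let $2k\ge2$ be its degree.

Let $\mathbb P_t=Z_2(t)^{-1}e^{\langle C_2\rangle}\,\mathbb P$, with expectation $\mathbb E_t$. Put
$$Y=\langle D\rangle,\qquad\Phi(y)=e^y-1-y .$$
The equality $Z_1=Z_2$ says that $\mathbb E_te^Y=1$. Because $\mathbb P_t$ is rotation invariant, $\mathbb E_tY=\mathbb E_t\langle\bar D\rangle$. Therefore
$$\mathbb E_t\,\Phi(Y)=-\,\mathbb E_t\langle\bar D\rangle\qquad\text{for all }t>0.\tag{6.1}$$
The left side involves all of $D$, while the right side involves only its spherical mean. We use (6.1) twice, first for small $t$ and then for large $t$. Write $|x|_*=\min(|x|,1)$.

**LEMMA 6.2.** $|\bar D(|x|)|\le K|x|_*^{4k+4}$.

*Proof.* As $t\downarrow0$, the density of $\mathbb P_t$ tends to $1$ uniformly. For $t\le1$ the variable $Y$ is uniformly bounded, and $|Y|\le Kt^{2+k}\|b\|_\infty^{2k}$. So the left side of (6.1) is $O(t^{4+2k})$.

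If the Taylor series of the smooth even function $\bar D$ begins in degree $2j$, then the right side of (6.1) is asymptotic to a nonzero multiple of $t^{2+j}$. Hence $j\ge2k+2$. The lemma follows, since $\bar D$ is bounded. □

## 7. Reading isotropy: Large times

For large $t$, a loop distributed according to $\mathbb P_t$ is concentrated at the scale
$$\ell=t^{-1/4}.$$
We will show that it still fluctuates on each of about $t^{3/2}$ short arcs, and that these fluctuations make the left side of (6.1) larger than the right side. We let $t\to\infty$ through values for which $J=t^{3/2}$ is an integer. A quantity is *negligible* if it is $O(t^{-m})$ for every $m$.

**PROPOSITION 7.1.** *For every integer $m\ge1$, $\ \mathbb E_t\big\langle|x|_*^m\big\rangle\le K_m\,t^2\ell^m$.*

**PROPOSITION 7.2.** *There is $c>0$ such that $\mathbb P_t\big(|Y|\ge c\,t^{5/4-k/2}\big)\ge c$ for large $t$.*

*Proof of Theorem 1.3 given these propositions.* By Lemma 6.2 and Proposition 7.1, the right side of (6.1) is $O(t^{1-k})$. Since $\Phi(y)\ge\frac14\min(y^2,|y|)$, Proposition 7.2 shows that the left side is at least
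$$c\,\min\big(t^{5/2-k},\,t^{5/4-k/2}\big).$$
Both exponents exceed $1-k$, which is a contradiction. So $D$ vanishes to infinite order at $0$.

If $C_2$ is analytic at $0$, the common Taylor series converges near $0$. Then $\int e^{\delta|\xi|}dS_j<\infty$ for some $\delta>0$ and $j=1,2$. Both covariances are therefore real analytic on $\mathbb R^d$, and they coincide. □

To prove the propositions we put the random potential back, because given the potential the loop has the Markov property.

Let $B_u=\sqrt t\,b_{u/t}$ for $0\le u\le t$, so that $\langle f\rangle=\frac12\int_0^t\!\int_0^tf(B_u-B_v)\,du\,dv$. We use the same notation for translates of $B$. Let $\Lambda$ be a cube of side $t^3$. Let $\mathsf m$ be the distribution of the loop $\omega=x+B$ under $dx\otimes\mathbb P$, restricted to loops contained in $\Lambda$. Let $V$ be a continuous version of $V_2$, with law $\mathbf P$. Define a probability measure on pairs $(V,\omega)$ by
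$$\mathbb Q=\text{const}\cdot\exp\Big(-\int_0^tV(\omega_u)\,du\Big)\,\mathbf P\otimes\mathsf m .$$

*Proof of Proposition 7.1.* The proof has three steps.

*Step 1: comparison of $\mathbb Q$ with $\mathbb P_t$.* Let $\phi=\sigma^2-C_2$. For $d\ge2$, the spherical mean of $1-\cos(\xi\cdot x)$ is comparable to $\min(|\xi||x|,1)^2$. Since $C_2$ is smooth, radial and nonconstant,
$$c|x|_*^2\le\phi(x)\le K|x|_*^2.\tag{7.1}$$
The measure $\mathbb P_t$ is proportional to $e^{-\langle\phi\rangle}\mathbb P$. The event $\|B\|_\infty\le\ell$ has $\mathbb P$-probability at least $e^{-Kt/\ell^2}=e^{-Kt^{3/2}}$, and on it $\langle\phi\rangle\le Kt^{3/2}$. Thus
$$\frac{d\mathbb P_t}{d\mathbb P}\le e^{Kt^{3/2}-\langle\phi\rangle}.$$
Also $\mathbb P(\|B\|_\infty>t^2)\le Ke^{-ct^3}$. So, outside an event of negligible $\mathbb P_t$-probability,
$$\langle\phi\rangle\le Kt^{3/2}\quad\text{and}\quad\|B\|_\infty\le t^2.\tag{7.2}$$

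Integrating out $V$, we see that the law of $\omega-\omega_0$ under $\mathbb Q$ is $\mathbb P_t$ reweighted by the fraction of $x\in\Lambda$ for which $x+B$ lies in $\Lambda$. This fraction is at most $1$, and it is at least $\frac12$ on (7.2). Hence, for translation invariant events $\mathcal E$ and large $t$,
$$\mathbb Q(\mathcal E)\le3\,\mathbb P_t(\mathcal E),\qquad\mathbb P_t(\mathcal E)\le2\,\mathbb Q(\mathcal E)+\text{negligible}.\tag{7.3}$$
Given $\omega-\omega_0$, the point $\omega_0$ is uniform among the admissible positions. So $\operatorname{dist}(\omega,\partial\Lambda)\ge1$ with $\mathbb Q$-probability tending to $1$.

*Step 2: the potential has one deep well.* Put $\tilde V=V+\sigma^2t$. By the Cameron–Martin formula, the conditional law of $\tilde V$ given $\omega$ is that of $V'+U$, where $V'$ has law $\mathbf P$ and
$$U(x)=\int_0^t\phi(x-\omega_u)\,du .$$
The supremum of $|V'|$ over a unit cube has Gaussian tails. So $\sup_\Lambda|V'|\le\sqrt t$ outside a negligible event.

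On (7.2) there is a point $z$ of the loop with $U(z)\le2\langle\phi\rangle/t\le K\sqrt t$. By (7.1) and the triangle inequality for $|\cdot|_*$,
$$c\,t\,|x-z|_*^2-K\sqrt t\ \le\ \tilde V(x)\ \le\ K\,t\,|x-z|_*^2+K\sqrt t\qquad(x\in\Lambda).\tag{7.4}$$
After adjusting the constants, we may take $z$ in a fixed finite $\ell$-net of $\Lambda$. Call $V$ *good* if (7.4) holds for some point of this net, and let $z=z(V)$ be the first such point. Then $V$ is good outside an event of negligible $\mathbb Q$-probability.

*Step 3: moments in the well.* Fix a good $V$. Let $E_0\le E_1\le\cdots$ and $\psi_0,\psi_1,\dots$ be the Dirichlet eigenvalues and normalized real eigenfunctions of $-\Delta+\tilde V$ in $\Lambda$. By the Feynman–Kac formula, the conditional density of $\omega_u$ given $V$ is
$$\sum_ne^{-tE_n}\psi_n^2\Big/\sum_ne^{-tE_n}.$$
A trial function on a cube of side $\ell$ near $z$ shows that $E_0\le K\sqrt t$. Also $\sum_ne^{-E_n}\le e^{K\sqrt t}|\Lambda|$. Hence the terms with $E_n>E_0+\sqrt t$ have total weight at most $e^{-(t-1)\sqrt t+K\sqrt t}|\Lambda|$, which is negligible.

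For each remaining eigenfunction and each Lipschitz function $f$, integration by parts gives
$$\int(\tilde V-E_n)f^2\psi_n^2\le\int|\nabla f|^2\psi_n^2 .$$
Take $f=|x-z|_*^j$, and put $M_j=\int|x-z|_*^{2j}\psi_n^2$. By (7.4),
$$tM_{j+1}\le K\big(\sqrt t\,M_j+j^2M_{j-1}\big),$$
where the last term is absent for $j=0$. By induction, $M_j\le K_j\ell^{2j}$. Consequently, for good $V$ and all $u$ and $m$,
$$\mathbb E_{\mathbb Q}\big[\,|\omega_u-z|_*^m\,\big|\,V\big]\le K_m\ell^m.\tag{7.5}$$
The proposition follows from (7.5), the triangle inequality and (7.3). □

*Proof of Proposition 7.2.* Divide $[0,t]$ into $J$ intervals $I_i$ of length $\ell^2$. Given $V$ and the values of $\omega$ at the division points, the restrictions of $\omega$ to the $I_i$ are independent.

Let $\omega^+$ and $\omega^-$ be conditionally independent copies of $\omega$, given these data. For $\epsilon\in\{\pm1\}^J$, let $\omega^\epsilon$ be the loop equal to $\omega^{\epsilon_i}$ on $I_i$. Each $\omega^\epsilon$ has the law of $\omega$.

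As a function of $\epsilon$, the quantity $Y(\omega^\epsilon)$ is a multilinear polynomial of degree at most two. The coefficient of $\epsilon_i$ is
$$y_i=\frac12\int_{I_i}\big[F_i(\omega_u^+)-F_i(\omega_u^-)\big]du+\frac14\iint_{I_i^2}\big[D(\omega_u^+-\omega_v^+)-D(\omega_u^--\omega_v^-)\big]du\,dv,\tag{7.6}$$
where
$$F_i(x)=\frac12\sum_\pm\int_{[0,t]\setminus I_i}D(x-\omega_v^\pm)\,dv .$$

We claim that there is $\delta>0$ such that, for large $t$ and all $i$,
$$|y_i|\ge\delta\,t\,\ell^{2k+2}\quad\text{with probability at least }\delta.\tag{7.7}$$

Condition on everything except the restrictions of $\omega^\pm$ to the interior of $I_i$. By Step 1 and (7.5), there is a constant $\rho$ such that, with probability at least $\frac12$, the following all hold:

- $V$ is good;
- at both ends of $I_i$, the loop is within $\rho\ell$ of $z$ and at distance at least $1$ from $\partial\Lambda$;
- $t^{-1}\int_{[0,t]\setminus I_i}|\omega_v^\pm-z|_*^{2k}\,dv\le\rho\,\ell^{2k}$ for both signs.

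Assume that they do. On the ball $\mathcal B=\{|x|<\rho+2k+1\}$ put
$$f(x)=t^{-1}\ell^{-2k}F_i(z+\ell x).$$
Since $|\nabla D(x)|\le K|x|_*^{2k-1}$, the function $f$ has a Lipschitz constant $K_0$ that is independent of $t$, of $i$ and of the conditioning.

Choose a unit vector $e$ with $P(e)\ne0$. Since $|\partial_e^{2k}D(x)-(2k)!\,P(e)|\le K|x|_*$,
$$\partial_e^{2k}f=(2k)!\,P(e)+O(\ell)\qquad\text{on }\mathcal B .$$
So the finite difference of $f$ of order $2k$ at the points $0,e,\dots,2ke$ has modulus at least $|P(e)|$ for large $t$. Two of these points, $x^+$ and $x^-$, must therefore satisfy
$$f(x^+)-f(x^-)\ge\gamma:=4^{-k}|P(e)|.$$

Rescale the two pieces $\omega^\pm|_{I_i}$ by subtracting $z$, dividing space by $\ell$ and dividing time by $\ell^2$. We get two independent paths $\zeta^\pm$ on $[0,1]$. Each is a Brownian bridge, with endpoints in $\{|x|\le\rho\}$, reweighted by
$$\exp\Big(-\ell^2\int_0^1\tilde V(z+\ell\zeta_u)\,du\Big)\,1_{\{z+\ell\zeta\,\subset\,\Lambda\}} .$$
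By (7.4), this weight is at most $K$ on all paths and at least $c$ on paths in $\mathcal B$.

For an unweighted bridge, consider the event
$$\zeta\subset\mathcal B,\qquad\int_0^1|\zeta_u-x^\pm|\,du<\frac{\gamma}{4K_0}.$$
It is open and nonempty, so it has positive probability. This probability is lower semicontinuous in the endpoints, and there are only finitely many possible $x^\pm$. So it is bounded below uniformly.

Hence, with conditional probability at least $c$, the paths $\zeta^+$ and $\zeta^-$ lie in their respective events. The first term of (7.6) is then at least $\frac14\gamma\,t\,\ell^{2k+2}$, and the second is $O(\ell^{2k+4})$. This proves (7.7).

By (7.7), with probability at least $\delta/2$ there are at least $\delta J/2$ indices $i$ with $|y_i|\ge\delta t\ell^{2k+2}$. On that event, averaging over uniform signs gives
$$\mathbb E_\epsilon\,Y(\omega^\epsilon)^2\ge\sum_iy_i^2\ge c\,J\,t^2\ell^{4k+4}=c\,t^{5/2-k}.$$
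Bonami's inequality [12] states that $\mathbb E_\epsilon Y^4\le81(\mathbb E_\epsilon Y^2)^2$ for polynomials of degree at most two in independent signs. By the Paley–Zygmund inequality, $Y^2\ge\frac12\mathbb E_\epsilon Y^2$ for a fraction at least $1/324$ of the sign vectors. So $\mathbb Q(|Y|\ge c\,t^{5/4-k/2})\ge c$, and (7.3) completes the proof. □

## 8. Complements and open questions

1\. The local theorem needs a symmetry hypothesis.

**PROPOSITION 8.1.** *Let $d\ge2$ and $a>0$. There are Gaussian potentials of mean zero that obey (1.3), although no orthogonal map carries $C_1$ to $C_2$ on $\{|x|\le a\}$.*

*Proof.* Let $C_0(x)=e^{-|x|}$. Let $\varphi\ge0$ be smooth, radial, and positive exactly for $|x|<a/10$. For a unit vector $e$, put $\varphi_e(x)=\varphi(x-ae)+\varphi(x+ae)$. The Fourier transform of $C_0$ is a positive multiple of $(1+|\xi|^2)^{-(d+1)/2}$. After multiplying $\varphi$ by a small constant, every function $C_0+\varphi_e+\varphi_f$ is therefore a covariance.

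Take for $C_1$ and $C_2$ two such functions, with angles $\pi/2$ and $\pi/3$ between $e$ and $f$. The subsets of the ball on which they differ from $C_0$ are not related by an orthogonal map.

Unless both $\langle\varphi_e\rangle$ and $\langle\varphi_f\rangle$ are nonzero,
$$e^{\langle C_0+\varphi_e+\varphi_f\rangle}=e^{\langle C_0+\varphi_e\rangle}+e^{\langle C_0+\varphi_f\rangle}-e^{\langle C_0\rangle}.$$
By rotation invariance, the expectation of the right side does not depend on $e$ or $f$. It remains to bound the probability that the loop $\sqrt t\,b$ has chords $u$ and $v$ within distance $a/10$ of $ae$ and $af$.

Let $\zeta$ be an absolutely continuous loop with such chords, and let $p,q$ be the unit vectors along $u+v$ and $u-v$. Then
$$|u+v|+|u-v|=u\cdot(p+q)+v\cdot(p-q)\le\tfrac12\int\big(|\dot\zeta\cdot(p+q)|+|\dot\zeta\cdot(p-q)|\big)\le\int|\dot\zeta| .$$
So the length of $\zeta$ is at least $(\sqrt3+1-0.4)a>2a$. Schilder's theorem for the bridge states that $\limsup_{t\downarrow0}t\log\mathbb P(\sqrt t\,b\in\mathcal C)\le-\inf_{\mathcal C}\frac14\int|\dot\zeta|^2$ for closed sets $\mathcal C$ of loops. Hence the probability in question is $O(e^{-a^2/t})$. □

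2\. Is every isotropic Gaussian potential determined by $N$ among all Gaussian potentials? For smooth covariances, Theorem 1.3 reduces this to the case where $C_1-C_2$ is flat at the origin. In particular, the answer is yes whenever $S_2$ has moments of all orders and is determined by them.

3\. Does Theorem 1.2 extend to white noise and other singular Gaussian fields? Lemma 2.1 uses the finiteness of $S$.

4\. Which functions $N$ come from Gaussian potentials? In the deterministic theory, the possible $A$-functions are described by a positivity condition [14]. We have no analogous description here.

## Appendix: The Abel and Laplace transforms

We have $\mathcal If(y)=\frac12\int_0^yf(\sqrt z)\,(y-z)^{-1/2}dz$. The identity $\int_z^y[(y-v)(v-z)]^{-1/2}dv=\pi$ and Fubini's theorem give two facts.

First,
$$\int_0^y\frac{\mathcal If(v)}{\sqrt{y-v}}\,dv=\frac\pi2\int_0^yf(\sqrt z)\,dz .$$
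So $\mathcal If=0$ on $[0,a^2]$ if and only if $f=0$ almost everywhere on $[0,a]$.

Second, if $G$ is absolutely continuous and $G(0)=0$, then $G=\mathcal If$ for
$$f(\alpha)=\frac2\pi\int_0^{\alpha^2}\frac{G'(y)\,dy}{\sqrt{\alpha^2-y}}.\tag{A.1}$$

We also used the following result.

**LEMMA A.1** ([15, Lemma A.2.1]). *If $f\in L^1(0,T)$ and $\int_0^Tf(y)e^{-py}\,dy=\tilde O(e^{-Tp})$ as $p\to+\infty$, then $f=0$ almost everywhere.*
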